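\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Maximising random walks and entropy gaps]{Maximising random walks and the failure of the entropy gap for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gou\"ezel, Math\'eus, and Maucourant showed in \cite{GMM} that on a hyperbolic group which is not virtually free, entropy, drift and growth satisfy $h\leq c\,\ell v$ for some $c<1$, uniformly over the symmetric random walks with steps in a given finite set. They asked whether symmetry can be dropped. We show that it cannot, by constructing a nearest neighbour random walk on a one-ended hyperbolic group for which $h=\ell v>0$. Its hitting measure is absolutely continuous with respect to the Patterson--Sullivan measure.
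\end{abstract}

\keywords{Random walks, hyperbolic groups, entropy, dimensions of measures.}
\maketitle

\section{Introduction}
Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let $|\cdot|_S$ be the word length. A finitely supported probability measure $\mu$ on $\Gamma$ defines a random walk, whose position at time $k$ has law $\mu^{*k}$. The entropy and the drift of $\mu$ are
$$h(\mu):=\lim_{k\to\infty}-\frac1k\sum_{g}\mu^{*k}(g)\log\mu^{*k}(g),\qquad \ell(\mu):=\lim_{k\to\infty}\frac1k\sum_g\mu^{*k}(g)|g|_S,$$
and the growth of $\Gamma$ is $v:=\lim_k\frac1k\log\#\{g:|g|_S\leq k\}$. These quantities are related by the fundamental inequality of Guivarc'h \cite{Gui}:
\begin{equation}\label{fundamental}
h(\mu)\leq\ell(\mu)v.
\end{equation}
The problem of deciding when equality can hold goes back to Vershik \cite{Ver}.

When $\Gamma$ is hyperbolic this is a problem in dimension theory. If $h(\mu)>0$ then the walk converges to a point of the Gromov boundary $\partial\Gamma$. The law of this point is called the hitting measure, and it is a pushforward of the Bernoulli measure $\mu^{\mathbb N}$. The ratio $h/(\ell v)$ compares its dimension with that of the Patterson--Sullivan measure, which has full dimension, see \cite{BHM,Coo}. The simple random walk on a free group gives equality in \eqref{fundamental}. Away from virtually free groups, a conjecture of Lalley predicted a uniform gap. Gou\"ezel, Math\'eus, and Maucourant \cite{GMM} established it in the following form.

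\begin{theorem}\label{GMM theorem}
Let $\Gamma$ be a hyperbolic group which is not virtually free, equipped with a word length, and let $\Sigma\subset\Gamma$ be finite. There is $c<1$ such that $h(\mu)\leq c\,\ell(\mu)v$ for every symmetric probability measure $\mu$ supported in $\Sigma$.
\end{theorem}

In \cite[Section 1]{GMM} they asked whether Theorem \ref{GMM theorem} holds for measures that are not symmetric. They came close to a positive answer. Without assuming symmetry, they showed that the supremum of $h/\ell$ over $\Sigma$ is the value of $h/\ell$ at some finitely supported measure. They also showed that \eqref{fundamental} is strict if the semigroup generated by the support of $\mu$ is a subgroup of finite index, or if $\ell(\mu)>0$ and the group generated by the support has infinite index.

Later work on this problem, such as that of Dussaule and Gekhtman \cite{DG} on relatively hyperbolic groups, assumes that $\mu$ is \emph{admissible}, meaning that its support generates $\Gamma$ as a semigroup. The recent proofs of the singularity conjecture for cocompact Fuchsian and Kleinian groups \cite{Ben,Bog,KT} also point towards strict inequality, although they concern the Riemannian distance. Walks whose hitting measure is of Patterson--Sullivan type were constructed by Connell and Muchnik \cite{CM}, and there are examples with $h=\ell v$ and an exponential moment in \cite{GMM}, but these constructions use infinitely many steps.

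Our main result is that the answer to the question is negative.

\begin{theorem}\label{counterexample}
There exist a one-ended hyperbolic group $\Gamma$, a finite symmetric generating set $S$, and a probability measure $\mu$ supported in $S$, such that
$$h(\mu)=\ell(\mu)v>0.$$
The hitting measure of $\mu$ has a bounded density with respect to the Patterson--Sullivan measure.
\end{theorem}

A one-ended group is not virtually free, so Theorem \ref{GMM theorem} fails without symmetry. It fails even amongst admissible measures, for each of which \eqref{fundamental} is strict.

\begin{corollary}\label{no gap}
For $\Gamma$ and $S$ as in Theorem \ref{counterexample}, the supremum of $h/(\ell v)$ over the probability measures whose support is exactly $S$ equals $1$.
\end{corollary}

Our approach bears some resemblance to the work of Baker and Jurga \cite{BJ} on the dimension gap of Kifer, Peres, and Weiss \cite{KPW} for continued fractions. They decide whether there is a gap by producing the maximising Bernoulli measure, and their tool for producing it is to move mass onto the cheapest digit. In their setting this shows that maximisers give little weight to the long branches of a countable system. We face a similar tail. The Patterson--Sullivan measure of our group is Markov, and the usual way of making a Markov measure Bernoulli, by inducing on one state, creates infinitely many branches. However, a group has a particularly cheap digit, namely the letter that cancels the previous one. By moving the right amount of mass onto this digit, we make the laws that follow a step agree up to a random symmetry of the group. A random walk can apply such a symmetry without remembering its state, and so no inducing is required. Thus the transfer removes the tail altogether, and the amount to be moved is determined by four linear equations.

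Section $2$ introduces the group and its boundary, and contains the more precise Theorem \ref{Main theorem}. Section $3$ is devoted to the proof of that theorem. We deduce Theorem \ref{counterexample} and Corollary \ref{no gap} in Section $4$, where we also say what remains open.

\section{Preliminaries}
Fix $n\geq10^4$ and a set $L$ of $n$ \emph{letters}. Let $F$ be the group of permutations of $L$, and let
$$W:=\big\langle L\ \big|\ a^2=(ab)^4=1\textrm{ for distinct }a,b\in L\big\rangle,\qquad\Gamma:=W\rtimes F.$$
We refer to \cite{BB,Dav} for standard facts about the Coxeter group $W$. Its diagram is a complete graph with all labels equal to $4$. It therefore has no affine special subgroup of rank at least $3$, and no pair of commuting infinite special subgroups. By Moussong's theorem \cite[Chapter 12]{Dav} it is hyperbolic. Since the generators and their pairwise products have finite order, $W$ has property FA \cite[I.6.5]{Ser}. Being infinite, it is one-ended by Stallings' theorem. As $W$ has finite index in $\Gamma$, the group $\Gamma$ is also hyperbolic and one-ended.

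Let $|w|$ be the length of $w\in W$ with respect to $L$. For $g=w\sigma$, where $w\in W$ and $\sigma\in F$, put $\|g\|:=|w|$. Then $\|g^{-1}\|=\|g\|$ and $\|gg'\|\leq\|g\|+\|g'\|$. Let $t$ be the radius of convergence of $\sum_ws^{|w|}$. Consecutive letters of a reduced word are different. Conversely, by Tits' solution of the word problem, the words in which any three consecutive letters are different are reduced and represent distinct elements. Hence
\begin{equation}\label{t bound}
\frac1{n-1}\leq t\leq\frac1{n-2}.
\end{equation}

Let $R$ be the set of reflections of $W$, that is, the conjugates of the letters. The inversion set $N(w):=\{r\in R:|rw|<|w|\}$ has $|w|$ elements, determines $w$, and satisfies $N(uw)=N(u)\,\triangle\,uN(w)u^{-1}$. Let $\overline X$ be the closure of $\{N(w):w\in W\}$ in the compact space of all subsets of $R$. The group $\Gamma$ acts continuously on $\overline X$, with $u\in W$ sending $\xi$ to $N(u)\,\triangle\,u\xi u^{-1}$, and $\sigma\in F$ sending $\xi$ to $\sigma(\xi)$. The empty set is the only point of $\overline X$ containing no letter. So it is isolated, and therefore so is each $N(w)$. We work on the compact invariant set
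$$X:=\overline X\setminus\{N(w):w\in W\}.$$
For $g=w\sigma$ and $\xi\in\overline X$ define
$$\beta(g,\xi):=|w|-2\,\#\big(N(w^{-1})\cap\sigma(\xi)\big).$$
This is continuous in $\xi$, and $\beta(g,N(y))=\|gy\|-|y|$. Hence $\beta(gg',\xi)=\beta(g,g'\xi)+\beta(g',\xi)$.

We next carry out Patterson's construction \cite{Pat}. For $s<t$ let $\rho^s$ be the probability measure on $\overline X$ proportional to $\sum_ws^{|w|}\delta_{N(w)}$, and let $\rho$ be a weak star accumulation point as $s\uparrow t$. The cardinalities of spheres are submultiplicative, so $\sum_wt^{|w|}=\infty$, and $\rho$ is carried by $X$. It is $F$-invariant, and for every Borel set $B\subset X$ and $g\in\Gamma$ we have
\begin{equation}\label{conformal}
\rho(gB)=\int_Bt^{\beta(g,\xi)}\,\mathrm d\rho(\xi).
\end{equation}
As in \cite{CM}, we find our random walk by writing a measure as a positive combination of its own translates. The point is that finitely many translates suffice.

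\begin{theorem}\label{Main theorem}
There exist a probability measure $\nu=f\rho$ on $X$, where $f$ takes finitely many values, and a probability measure $\mu$ on $\{g\in\Gamma:\|g\|\leq7\}$, such that
$$\nu=\sum_g\mu(g)\,g_*\nu,$$
and $g_*\nu\neq\nu$ for every $g$ in the support of $\mu$.
\end{theorem}

The following proposition converts this statement into one about entropy and drift. It is a version of the classical comparison between $h(\mu)$ and the Furstenberg entropy of a stationary measure \cite{KV}.

\begin{proposition}\label{criterion}
Let $\mu$ and $\nu$ be as in Theorem \ref{Main theorem}, and let $\chi:=\lim_k\frac1k\sum_g\mu^{*k}(g)\|g\|$. Then $h(\mu)\geq\chi\log(1/t)>0$.
\end{proposition}

\begin{proof}
For $x,y\in W$, the number $\#(N(x)\cap N(y))$ is the Gromov product $\frac12(|x|+|y|-|x^{-1}y|)$. Suppose it is at least $k$, and write $y=y'y''$ with $|y'|=k$ and $|y''|=|y|-k$. By hyperbolicity, $y'$ lies within a bounded distance of the $k$-th point of a fixed geodesic from the identity to $x$. So there are at most $M$ possibilities for $y'$, where $M$ depends only on $W$. The open and closed set $\{\xi:\#(N(x)\cap\xi)\geq k\}$ therefore has $\rho^s$ measure at most $Ms^k$, and $\rho$ measure at most $Mt^k$. Since $\rho$ is $F$-invariant and $f$ is bounded, there is $C$ such that
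\begin{equation}\label{shadow}
0\leq\|g\|-\int\beta(g,\xi)\,\mathrm d\nu(\xi)\leq C\qquad\textrm{for all }g\in\Gamma.
\end{equation}

Let $G_k$ be the position of the walk at time $k$, and let $\xi$ be an independent point with law $\nu$. Then $G_k\xi$ also has law $\nu$. The cocycle identity gives $\E\beta(G_k,\xi)=k\,\E\beta(G_1,\xi)$, and by \eqref{shadow} this equals $k\chi$. If $\mu^{*k}(g)>0$ then $\mu^{*k}(g)\,g_*\nu\leq\nu$. Together with \eqref{conformal}, this shows that for $\nu$ almost every $\xi$,
$$-\log\mu^{*k}(g)\geq\log\frac{\mathrm dg_*\nu}{\mathrm d\nu}(g\xi)=\beta(g,\xi)\log(1/t)+\log f(\xi)-\log f(g\xi).$$
Put $g=G_k$ and take expectations. The last two terms are bounded and cancel, so we obtain $h(\mu)\geq\chi\log(1/t)$. For $k=1$ the equality above gives
$$\chi\log(1/t)=\sum_g\mu(g)\int\log\frac{\mathrm dg_*\nu}{\mathrm d\nu}\,\mathrm dg_*\nu.$$
Each integral is the relative entropy of two distinct probability measures, and so is positive.
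\end{proof}

We will also need the weighted form of Hall's marriage theorem, see \cite{Str}.

\begin{lemma}\label{Hall}
Let $P$ and $P'$ be probability measures on finite sets $U$ and $U'$, and let $\sim$ be a relation between $U$ and $U'$. Suppose that
$$P(B)\leq P'\{y':y\sim y'\textrm{ for some }y\in B\}\qquad\textrm{for every }B\subset U.$$
Then $P$ and $P'$ have a coupling carried by $\{(y,y'):y\sim y'\}$.
\end{lemma}

\section{Proof of Theorem \ref{Main theorem}}
We first cut $X$ into finitely many cells, each of which is a translate of a set of one of two kinds. We then define $\nu$, and identify a large family of measures that are averages of its $F$-translates. Finally we use the transfer of mass to express the restrictions of $\rho$ to both kinds of set through this family.

\subsection{A Markov partition}
Let $R_0:=L\cup\{aba:a,b\in L,\ a\neq b\}$. These reflections correspond to the elementary roots of Brink and Howlett \cite{BH}, and the next lemma makes their automaton explicit for $W$. We call $\xi\cap R_0$ the \emph{pattern} of $\xi$. For distinct letters $a,b,c$ put
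\begin{align*}
A_1(a,b)&:=\{a,aba\},&A_2(a,b)&:=\{a,aba,bab\},\\
A_3(a,b)&:=\{a,b,aba,bab\},&A_4(c;a,b)&:=\{c,cac,cbc\}.
\end{align*}
The last two are symmetric in $a$ and $b$. For $A\subset R_0$ and a letter $c\notin A$, let
$$c\cdot A:=\{c\}\cup(cAc\cap R_0).$$
Since $babab=aba$, for distinct letters $a,b,c,d$ we have
\begin{equation}\label{table}
\begin{aligned}
b\cdot A_1(a,b)&=A_2(b,a),&\qquad c\cdot A_1(a,b)&=A_1(c,a),\\
b\cdot A_2(a,b)&=A_3(a,b),&c\cdot A_2(a,b)&=A_1(c,a),\\
&&c\cdot A_3(a,b)&=A_4(c;a,b),\\
a\cdot A_4(c;a,b)&=A_2(a,c),&d\cdot A_4(c;a,b)&=A_1(d,c).
\end{aligned}
\end{equation}

\begin{lemma}\label{patterns}
If $\xi\in\overline X$ has pattern $A$ and $c\notin A$ is a letter, then $c\xi$ has pattern $c\cdot A$. Every point of $X$ has a pattern of one of the forms $A_1,\ldots,A_4$.
\end{lemma}

\begin{proof}
We claim that if $a,b,c$ are distinct, then no point of $\overline X$ contains both $c$ and $aba$. In the geometric representation of $W$, the unit positive roots of these reflections are $\alpha_c$ and $\alpha_b+\sqrt2\alpha_a$. Their inner product is $-(1+\sqrt2)/\sqrt2<-1$. Applying the two reflections alternately therefore produces infinitely many roots that are non-negative combinations of these two. An element of $W$ sending both to negative roots would do the same to all of these, which is impossible since inversion sets are finite. So no $N(w)$ contains both reflections, and the claim follows by taking the closure.

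Now $c\in c\xi$, and a reflection $r\neq c$ belongs to $c\xi$ if and only if $crc\in\xi$. If $r$ has one of the forms $d$, $cdc$, $dcd$, then $crc\in R_0$, so this condition reads $r\in cAc$. Any other $r\in R_0\setminus\{c\}$ has the form $aba$ with $c\notin\{a,b\}$. It is not in $c\xi$ by the claim, and it is not in $cAc$ since $crc$ has length $5$. This proves the first assertion. In particular $N(ab)$ has pattern $A_1(a,b)$. By \eqref{table} and induction, the second assertion holds for all $N(w)$ with $|w|\geq2$, and hence on $X$.
\end{proof}

From now on a pattern means one of the sets $A_\tau(\cdots)$, and we call $\tau\in\{1,2,3,4\}$ its \emph{type}. The group $F$ acts transitively on the patterns of each type. The two or three letters used to write down $A$ are said to \emph{occur} in $A$. This should be distinguished from belonging to $A$. We write $\deg A:=\#(A\cap L)$, which is $2$ for type $3$ and is $1$ otherwise. The \emph{cell} $[A]$ is the set of points of $X$ with pattern $A$. For distinct letters $a,b$ let
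$$Z(a,b):=\{\xi\in X:a,b\notin\xi\},\qquad Z'(a,b):=\{\xi\in Z(a,b):bcb\notin\xi\textrm{ for all }c\in L\}.$$
Both sets are unions of cells, and both contain every cell $[A]$ such that neither $a$ nor $b$ occurs in $A$. By $F$-invariance, their $\rho$ measure is at least $1-6/n$.

\begin{lemma}\label{cells}
For every pattern $A$ there exist $u\in W$ with $|u|\leq5$, and a set $Y$ of the form $Z(a,b)$ or $Z'(a,b)$, such that $\one_{[A]}\rho=t^{|u|}u_*(\one_Y\rho)$. In particular $\rho([A])>0$.
\end{lemma}

\begin{proof}
By \eqref{conformal}, it suffices to find $u$ and $Y$ such that $[A]=uY$ and $\beta(u,\cdot)=|u|$ on $Y$. Let $D:=\{a,b,aba,bab\}$. The list of patterns shows that $Z(a,b)=\{\xi:\xi\cap D=\emptyset\}$. If $u\in\langle a,b\rangle$ then $uDu^{-1}=D$ and $N(u),N(u^{-1})\subset D$. Hence $\beta(u,\cdot)=|u|$ on $Z(a,b)$, and
$$uZ(a,b)=\{\xi\in X:\xi\cap D=N(u)\}.$$
Consulting the list again, we get $[A_2(a,b)]=aba\,Z(a,b)$ and $[A_3(a,b)]=abab\,Z(a,b)$. Moreover, $ab\,Z(a,b)$ is the union of $[A_1(a,b)]$ and the cells $[A_4(a;b,c)]$. For $c\notin\{a,b\}$, the reflection $aca$ belongs to $ab\,\xi$ exactly when $bcb\in\xi$. So $[A_1(a,b)]=ab\,Z'(a,b)$. Finally, \eqref{table} gives $[A_4(c;a,b)]=c[A_3(a,b)]$, and $\beta(c,\cdot)=1$ on $[A_3(a,b)]$.
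\end{proof}

\subsection{Balanced weights}
A \emph{digit} is a pair $x=(c,A)$, where $A$ is a pattern and $c\notin A$ is a letter. The letters occurring in $x$ are $c$ and those occurring in $A$. We put
$$\hat x:=c\cdot A,\qquad e_x:=\frac{\one_{c[A]}}{\deg\hat x}.$$
For each $\xi\in X$ and each letter $c\in\xi$, there is exactly one digit $(c,A)$ with $\xi\in c[A]$. By Lemma \ref{patterns} it follows that for every pattern $A'$,
\begin{equation}\label{partition}
\sum_{x:\,\hat x=A'}e_x=\one_{[A']}.
\end{equation}
By \eqref{conformal}, for every digit $x=(c,A)$ we have
\begin{equation}\label{two directions}
t\,c_*(\one_{[A]}\rho)=(\deg\hat x)\,e_x\rho,\qquad t\,c_*(e_x\rho)=\frac{t^2}{\deg\hat x}\,\one_{[A]}\rho.
\end{equation}

The digits form seven $F$-orbits $O_1,\ldots,O_7$, one for each entry of \eqref{table}. Choose $x_i\in O_i$ so that the sets $L_i$ of letters occurring in $x_i$ are pairwise disjoint. Each $L_i$ has at most $4$ elements, and together they have $20$. We define
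\begin{equation}\label{nu}
\nu:=\sum_{i=1}^7(\#O_i)\,e_{x_i}\rho.
\end{equation}
This is a probability measure, by \eqref{partition} and the $F$-invariance of $\rho$.

Given a real function $p$ on the digits, let $\rho_p:=\sum_xp(x)e_x\rho$. We say that $p$ is \emph{balanced} if $0\leq p\leq13$ and $p$ has mean $1$ on each of the seven orbits.

\begin{proposition}\label{coupling}
If $p$ is balanced, then $\rho_p$ is a convex combination of the measures $\sigma_*\nu$, $\sigma\in F$.
\end{proposition}

\begin{proof}
An injection $\iota:L_i\to L$ sends $x_i$ to a digit $\iota x_i\in O_i$, and every digit of $O_i$ arises from the same number of injections. Let $\iota_i$ be a random injection whose law has density $p(\iota x_i)$ with respect to the uniform law. Then $\iota_ix_i=x$ with probability $p(x)/\#O_i$ for each $x\in O_i$. Moreover, any given letter lies in the image of $\iota_i$ with probability at most $13\,\#L_i/n$.

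We claim that $\iota_1,\ldots,\iota_7$ can be coupled so that their images are almost surely disjoint. Suppose this has been done for $\iota_1,\ldots,\iota_{i-1}$. Let $P$ be their joint law and let $P'$ be the law of $\iota_i$. Declare a value of $(\iota_1,\ldots,\iota_{i-1})$ and a value of $\iota_i$ to be related when they use no common letter. A fixed value on either side is unrelated to a set of values on the other side of probability at most
$$\frac{13\cdot4\cdot20}{n}<\frac12.$$
So if $0<P(B)\leq1/2$, the values related to some member of $B$ have $P'$ measure greater than $1/2$. If $P(B)>1/2$, then every value of $\iota_i$ is related to some member of $B$. Lemma \ref{Hall} now applies, and the claim follows by induction.

Extend the union of the coupled injections to a random permutation $\sigma\in F$. Since $\sigma_*(e_x\rho)=e_{\sigma x}\rho$, we obtain
$$\E\,\sigma_*\nu=\sum_{i=1}^7(\#O_i)\sum_{x\in O_i}\frac{p(x)}{\#O_i}\,e_x\rho=\rho_p.\qedhere$$
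\end{proof}

\subsection{Moving mass onto the cheapest digits}
Suppose we split $\one_Y\rho$ according to a first letter $c$, and look at what follows $c$. The resulting weights are not proportional to balanced ones, because their means on the seven orbits differ by amounts of order $1/n$. We correct this by putting mass on the digits $(c,A)$, which cancel the step just taken. Every orbit contains such digits, so every mean can be adjusted. The mass moved in this way returns to the starting point and has to be paid for there, but by \eqref{two directions} its density is multiplied by $t^2$. This is what makes the resulting equations solvable.

\begin{proposition}\label{transfer}
Let $Y$ be $Z(a,b)$ or $Z'(a,b)$, and let $L':=L\setminus\{a,b\}$. There exist $\lambda>0$ and balanced functions $p_c$, for $c\in L'$, such that
$$\one_Y\rho=\lambda t\sum_{c\in L'}c_*\rho_{p_c}.$$
\end{proposition}

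\begin{proof}
Call a pattern \emph{generic} if neither $a$ nor $b$ occurs in it. We identify functions on patterns with functions on $X$ that are constant on cells. Then $\one_Y$ equals $1$ on the generic patterns, vanishes on the patterns to which $a$ or $b$ belongs, and is invariant under permutations of $L'$.

If $A$ has type $\tau$ and $c$ does not occur in $A$, then by the right hand column of \eqref{table} the pattern $c\cdot A$ has degree $1$ and type $\tau^*$, where
$$1^*=2^*=4^*=1,\qquad3^*=4.$$
The important observation is that $(\tau^*)^*=1$ for every $\tau$. For an orbit $O$ of digits, let $\tau(O)$ be the common type of the patterns $\hat x$, $x\in O$. The amount of mass to be moved is described by a vector $m=(m_1,\ldots,m_4)\in\mathbb R^4$, which we choose below. We write $\|m\|_\infty$ for its maximum norm.
\medskip

\textbf{Step $1$ (The mass that is moved).} For $c\in L'$ and an orbit $O$, let $O^c$ be the set of digits $(c,A)\in O$ with $A$ generic. There are $\#O/n$ digits in $O$ with first entry $c$, and at most three other letters occur in each. So the proportion of them that lie outside $O^c$ is at most $6/(n-1)$, and
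\begin{equation}\label{kappa}
1\leq\kappa_O:=\frac{\#O}{n\,\#O^c}\leq1+\frac7n.
\end{equation}
Define $q_c$ to be $\kappa_Om_{\tau(O)}$ on $O^c$, and $0$ on $O\setminus O^c$. Its mean on $O$ is $m_{\tau(O)}/n$. By the second identity in \eqref{two directions},
\begin{equation}\label{backward}
t\sum_{c\in L'}c_*\rho_{q_c}=\theta\rho,\qquad\textrm{where}\qquad\theta(A):=t^2\sum_{c\in L'\setminus A}\frac{q_c(c,A)}{\deg(c\cdot A)}.
\end{equation}
The function $\theta$ vanishes on patterns that are not generic. By symmetry it takes a single value $\theta_\tau$ on the generic patterns of type $\tau$, and $\theta_\tau$ is linear in $m$.

Let $A$ be generic of type $\tau$. Either $n-4$ or $n-5$ letters of $L'$ do not occur in $A$, and each of them contributes $t^2\kappa_Om_{\tau^*}$ to $\theta(A)$, for one and the same orbit $O$. By \eqref{t bound} and \eqref{kappa}, their total contribution to $n\theta_\tau$ is $m_{\tau^*}$ times a number in $[1-5/n,1+7/n]$. At most two other letters appear in the sum, and they contribute at most $3\|m\|_\infty/n$ to $n\theta_\tau$ in absolute value. Therefore
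\begin{equation}\label{theta}
|n\theta_\tau-m_{\tau^*}|\leq\frac{10}n\|m\|_\infty.
\end{equation}

\textbf{Step $2$ (The mass that remains).} Let $\varphi:=\one_Y-\theta$. For $c\in L'$ define a function on patterns by
$$\psi_c(A):=\frac{\varphi(c\cdot A)}{\deg(c\cdot A)}\quad\textrm{if }c\notin A,\qquad\psi_c(A):=0\quad\textrm{if }c\in A,$$
and a function on digits by $q'_c(x):=\psi_c(\hat x)$. By \eqref{partition} we have $\rho_{q'_c}=\psi_c\rho$. Note that $\varphi(\hat x)=0$ when the first entry of $x$ is $a$ or $b$. So the first identity in \eqref{two directions}, followed by \eqref{partition}, gives
\begin{equation}\label{forward}
t\sum_{c\in L'}c_*\rho_{q'_c}=\sum_x\varphi(\hat x)e_x\rho=\varphi\rho.
\end{equation}
Adding \eqref{backward} and \eqref{forward}, we see that for every choice of $m$,
\begin{equation}\label{exact}
t\sum_{c\in L'}c_*\rho_{q_c+q'_c}=\one_Y\rho.
\end{equation}

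Let $\bar\psi_\tau$ be the mean of $\psi_c$ over all patterns of type $\tau$. By symmetry it does not depend on $c\in L'$. Since $x\mapsto\hat x$ is $F$-equivariant, the mean of $q'_c$ on $O$ is $\bar\psi_{\tau(O)}$.

If $A$ has type $\tau$ and none of $a,b,c$ occurs in $A$, then $\psi_c(A)=1-\theta_{\tau^*}$. The other patterns of type $\tau$ make up a proportion at most $9/n$. On each of these, $\psi_c$ is the sum of a number in $[0,1]$ that does not depend on $m$, and a linear function of $m$ of absolute value at most $\max_j|\theta_j|$. Consequently $n\bar\psi_\tau$ differs from $n-\delta_\tau-n\theta_{\tau^*}$ by a linear function of $m$ of absolute value at most $18\max_j|\theta_j|$, where $\delta_\tau\in[0,9]$ does not depend on $m$. By \eqref{theta} we have $18\max_j|\theta_j|\leq20\|m\|_\infty/n$. Applying \eqref{theta} once more, and using $(\tau^*)^*=1$, we arrive at
\begin{equation}\label{means}
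n\bar\psi_\tau=n-\delta_\tau-m_1+(Em)_\tau,
\end{equation}
where $E:\mathbb R^4\to\mathbb R^4$ is linear and $\|Em\|_\infty\leq30\|m\|_\infty/n$.
\medskip

\textbf{Step $3$ (The choice of $m$).} Since $30/n\leq0.003$, the equations
\begin{equation}\label{system}
m_\tau+(Em)_\tau=1+\delta_\tau\qquad(1\leq\tau\leq4)
\end{equation}
have a unique solution. It satisfies $\|m\|_\infty\leq10/0.997<11$, and hence $m_\tau\geq1-0.033>0$ for each $\tau$. By \eqref{means} and \eqref{system}, the mean of $q_c+q'_c$ on an orbit $O$ is
$$\frac{m_{\tau(O)}}n+\bar\psi_{\tau(O)}=1+\frac{1-m_1}n=:\lambda.$$
This is the same for all seven orbits, and $\lambda\geq0.999$.

It remains to check the signs and sizes. By \eqref{kappa} we have $0\leq q_c\leq11.01$. It follows that $\theta\geq0$, and \eqref{theta} gives $\theta\leq12/n$. As $\theta$ vanishes wherever $\one_Y$ does, we have $0\leq\varphi\leq1$, and so $0\leq q'_c\leq1$. Therefore $p_c:=(q_c+q'_c)/\lambda$ is balanced, and \eqref{exact} is the required identity.
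\end{proof}

We can now put the three parts together.

\begin{proof}[Proof of Theorem \ref{Main theorem}]
Let $\nu$ be given by \eqref{nu}. Its density with respect to $\rho$ takes finitely many values. Let $\mathcal C_k$ be the set of non-negative linear combinations of the finitely many measures $g_*\nu$ with $\|g\|\leq k$.

By Proposition \ref{coupling}, $\rho_p\in\mathcal C_0$ for every balanced $p$. By Proposition \ref{transfer}, $\one_Y\rho\in\mathcal C_1$ whenever $Y$ is of the form $Z(a,b)$ or $Z'(a,b)$. By Lemma \ref{cells}, $\one_{[A]}\rho\in\mathcal C_6$ for every pattern $A$. By \eqref{two directions}, $e_x\rho\in\mathcal C_7$ for every digit $x$. Substituting such an expression for each of the seven terms in \eqref{nu}, we obtain
$$\nu=\sum_{\|g\|\leq7}\mu(g)\,g_*\nu$$
with $\mu\geq0$. Comparing total masses shows that $\mu$ is a probability measure.

If $\mu(g)>0$, then $g_*\nu$ appears in the expression for some $e_{x_i}\rho$, and so it is carried by the single cell $[\hat x_i]$. The cells $[\hat x_1],\ldots,[\hat x_7]$ are distinct because the sets $L_i$ are disjoint. By Lemma \ref{cells} and \eqref{two directions}, $\nu$ gives positive mass to each of them. Hence $g_*\nu\neq\nu$.
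\end{proof}

\section{Proof of Theorem \ref{counterexample} and final comments}
Let $\Gamma=W\rtimes F$, which we have seen is hyperbolic and one-ended, and let
$$S:=\{g\in\Gamma\setminus\{1\}:\|g\|\leq7\}.$$
This is a finite symmetric generating set, and $\|g\|/7\leq|g|_S\leq\|g\|/7+1$ for all $g$. The measure $\mu$ of Theorem \ref{Main theorem} gives no mass to the identity, so it is supported in $S$. With respect to $S$ we have $\ell(\mu)=\chi/7$ and $v=7\log(1/t)$. Proposition \ref{criterion} and \eqref{fundamental} now give
$$h(\mu)=\ell(\mu)v>0.$$

We turn to the hitting measure. Suppose $N(w_k)\to\xi\in X$. For each $j$, infinitely many $w_k$ have reduced words with a common prefix of length $j$, and $\xi$ contains the inversion set of that prefix. So $\xi$ is infinite, and the Gromov products $\#(N(w_k)\cap N(w_l))$ tend to infinity. Sending $\xi$ to the limit of $(w_k)$ therefore defines a continuous equivariant map $\Pi:X\to\partial\Gamma$. By construction $\Pi_*\rho$ is a Patterson--Sullivan measure. Since $h(\mu)>0$, the support of $\mu$ generates a non-elementary group, and so the hitting measure is the only $\mu$-stationary probability measure on $\partial\Gamma$ \cite{Kai}. It must therefore be $\Pi_*\nu$, and $\Pi_*\nu\leq(\max f)\,\Pi_*\rho$. This proves Theorem \ref{counterexample}.

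For Corollary \ref{no gap}, let $\mu_\epsilon:=(1-\epsilon)\mu+\epsilon\mu_S$, where $\mu_S$ is uniform on $S$. On the probability measures supported in a fixed finite subset of a hyperbolic group, $h$ and $\ell$ are continuous at every measure whose support generates a non-elementary group, see \cite{EK} and \cite[Section 2]{GMM}. Hence $h(\mu_\epsilon)/(\ell(\mu_\epsilon)v)\to1$ as $\epsilon\to0$.

\begin{remark}
The results of \cite{GMM} quoted in the introduction imply that the support of $\mu$ generates a subgroup of finite index, but that the semigroup it generates is not a group. So $\mu$ falls exactly in the case left open there. Although $\mu$ is not admissible, its walk does backtrack, and the amount of backtracking is what \eqref{system} determines.
\end{remark}

\begin{example}
To see why mass has to be moved, take $Y=Z(a,b)$ and $m=0$ in the proof of Proposition \ref{transfer}. Then $\psi_c(A)=0$ if $c\in A$. If $A=A_2(d,c)$, then $\psi_c(A)=0$ for $d\in\{a,b\}$ and $\psi_c(A)=1/2$ for the other values of $d$. In all remaining cases $\psi_c(A)=1$. Counting these patterns gives
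$$(\delta_1,\delta_2,\delta_3,\delta_4)=\Big(1,\ \frac32+\frac1{n-1},\ 2,\ 1\Big).$$
The means $1-\delta_\tau/n$ are not all equal. Since the $F$-average of $\nu$ is $\rho$, the measure $\psi_c\rho$ is then not a combination of $F$-translates of $\nu$. The transfer that repairs this is $m=(2,\frac52,3,2)+O(1/n)$.
\end{example}

\begin{remark}
We have not tried to optimise the bound $n\geq10^4$. Proposition \ref{coupling} does however rely on a large finite subgroup, and our argument says nothing about torsion-free groups. We do not know whether symmetry can be dropped from Theorem \ref{GMM theorem} when $\Gamma$ is torsion-free, or even when it is a surface group.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BJ} S. Baker, N. Jurga, \textit{Maximising Bernoulli measures and dimension gaps for countable branched systems,} arXiv preprint, February 2018.
\bibitem{Ben} T. B\'enard, \textit{Proof of the singularity conjecture for discrete subgroups of $\mathrm{SL}_2(\mathbb R)$,} arXiv:2609.17506.
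\bibitem{BB} A. Bj\"orner, F. Brenti, \textit{Combinatorics of Coxeter groups,} Graduate Texts in Mathematics 231, Springer, 2005.
\bibitem{BHM} S. Blach\`ere, P. Ha\"issinsky, P. Mathieu, \textit{Harmonic measures versus quasiconformal measures for hyperbolic groups,} Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 683--721.
\bibitem{Bog} N. Bogachev, \textit{Singularity of harmonic measures for hyperbolic lattices,} arXiv:2609.40357.
\bibitem{BH} B. Brink, R. Howlett, \textit{A finiteness property and an automatic structure for Coxeter groups,} Math. Ann. 296 (1993), 179--190.
\bibitem{CM} C. Connell, R. Muchnik, \textit{Harmonicity of quasiconformal measures and Poisson boundaries of hyperbolic spaces,} Geom. Funct. Anal. 17 (2007), 707--769.
\bibitem{Coo} M. Coornaert, \textit{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov,} Pacific J. Math. 159 (1993), 241--270.
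\bibitem{Dav} M. Davis, \textit{The geometry and topology of Coxeter groups,} Princeton University Press, 2008.
\bibitem{DG} M. Dussaule, I. Gekhtman, \textit{Entropy and drift for word metrics on relatively hyperbolic groups,} arXiv:1811.10849.
\bibitem{EK} A. Erschler, V. Kaimanovich, \textit{Continuity of asymptotic characteristics for random walks on hyperbolic groups,} Funct. Anal. Appl. 47 (2013), 152--156.
\bibitem{GMM} S. Gou\"ezel, F. Math\'eus, F. Maucourant, \textit{Entropy and drift in word hyperbolic groups,} Invent. Math. 211 (2018), 1201--1255; arXiv:1501.05082.
\bibitem{Gui} Y. Guivarc'h, \textit{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire,} Ast\'erisque 74 (1980), 47--98.
\bibitem{Kai} V. Kaimanovich, \textit{The Poisson formula for groups with hyperbolic properties,} Ann. of Math. 152 (2000), 659--692.
\bibitem{KV} V. Kaimanovich, A. Vershik, \textit{Random walks on discrete groups: boundary and entropy,} Ann. Probab. 11 (1983), 457--490.
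\bibitem{KPW} Y. Kifer, Y. Peres, B. Weiss, \textit{A dimension gap for continued fractions with independent digits,} Israel J. Math. 124 (2001), 61--76.
\bibitem{KT} P. Kosenko, G. Tiozzo, \textit{Singularity of harmonic measure for finitely supported random walks,} arXiv:2609.19115.
\bibitem{Pat} S. J. Patterson, \textit{The limit set of a Fuchsian group,} Acta Math. 136 (1976), 241--273.
\bibitem{Ser} J.-P. Serre, \textit{Trees,} Springer, 1980.
\bibitem{Str} V. Strassen, \textit{The existence of probability measures with given marginals,} Ann. Math. Statist. 36 (1965), 423--439.
\bibitem{Ver} A. Vershik, \textit{Dynamic theory of growth in groups: entropy, boundaries, examples,} Russian Math. Surveys 55 (2000), 667--733.
\end{thebibliography}
\end{document}
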